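\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\tilde O(M^{-1/2})}

\begin{document}

\title{Quantum walks with random coins: Thermalization, a spectral transition and Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late-time entanglement spectrum of a quantum walk on a cycle is determined for a fixed Haar random coin of large dimension $M$. Let $K$ be the number of sites accessible at one time. It is proved that the entropy saturates at the Page value whatever the relative size of $K$ and $M$, and that the bulk of the spectrum obeys the Marchenko-Pastur law when $M/K\to\gamma<\infty$. The walker dominated case $\gamma<1$ is nevertheless atypical. Each probability $p>\sqrt\gamma$ of the classical random walk, run forward or backward in time, produces an isolated Schmidt eigenvalue at $(1+p)(1+\gamma/p)/M$, and there are no others above the bulk. The corresponding Schmidt vectors retain a finite overlap with the first steps of the walk, however long it has run. For $\gamma\ge1$ no eigenvalue separates from the upper edge.
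\end{abstract}
\maketitle

\section{Introduction}

A chaotic subsystem can act as a heat bath for a simple one. The coined quantum walk \cite{ADZ,Kempe} is a convenient place to ask how complete such thermalization is. The walker only hops between neighbouring sites of a cycle of length $N$, and its momentum is conserved. All the complexity resides in an $M$-dimensional coin, whose unitary dynamics is the same at every step. The benchmark is a Haar random state of the coin and the walker. Its entanglement spectrum follows the Marchenko-Pastur (MP) law \cite{MP}, it has no eigenvalue beyond the upper edge of that law \cite{Nechita}, and its entropy is the Page value \cite{Page}.

Previous work on walks with chaotic coins has treated their classical limit \cite{Laksh}, the passage from diffusive to ballistic spreading \cite{WD} and the linear entropy \cite{EPS}. Haar random coins also appear in studies of the ballistic limit \cite{Bary} and of walks whose coin is redrawn at each step \cite{Quillen}. The closest work is that of Omanakuttan and Lakshminarayan \cite{OL}. They derived the early binomial spreading from an approximate Loschmidt echo and studied the saturated entanglement numerically. They found the Page value and the MP law for a dominant coin, and departures from both for a dominant walker. They left open how these other spectra arise. We know of no later derivation of either regime.

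Here both regimes are derived, with proofs, for a coin from the circular unitary ensemble (CUE) and $M\to\infty$. The outcome confirms the dichotomy of Ref.~\cite{OL} but changes its description. The Page value and the MP bulk hold on both sides. What distinguishes a dominant walker is a set of outlying Schmidt eigenvalues, labelled by the entries of Pascal's triangle. The first of them appears exactly when the number of accessible sites exceeds $M$.

Two known ideas lie behind this. A chaotic system without time-reversal symmetry is found in its initial state, or in an early image of it, twice as often as in a generic state \cite{Heller,Graf,Pizzi}. This effect has recently been named a quantum birthmark. Also, a sufficiently enhanced direction of a covariance matrix produces an outlier in the sample spectrum, which is the Baik-Ben Arous-P\'ech\'e transition \cite{BBP,BaikSilv,Paul}. Separated Schmidt eigenvalues have been found at finite times under a random Hamiltonian \cite{VZ}, and conservation laws are known to affect late-time ensembles \cite{Ghosh}. The main new step is an operator-norm formula for the time-averaged coin state. It gives the strength of every birthmark that survives the sum over momenta, and shows that no other direction is enhanced.

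\section{Setting of the walk}

\subsection{Momentum sectors and early amplitudes}

Let $M$ be even and let $P_R$, $P_L$ be complementary projectors of rank $M/2$ on the coin space. One step of the walk is
\begin{equation}
\mathcal W=(P_R\otimes\mathcal T+P_L\otimes\mathcal T^\dagger)(U\otimes1),
\end{equation}
where $\mathcal T|n\rangle=|n+1\rangle$ and $U$ is drawn once from the Haar measure on $\mathrm U(M)$. The walker starts at site $0$. The coin starts in any unit vector $\psi$ chosen independently of $U$, and $a=\|P_R\psi\|^2$ is held fixed as $M$ grows.

In the sector where $\mathcal T=e^{i\theta}$ the coin evolves by
\begin{equation}
U_\theta=e^{i\theta Z}U,\qquad Z=P_R-P_L .
\end{equation}
Every $U_\theta$ is Haar distributed, but different sectors are strongly dependent. Since $U_{\theta+\pi}=-U_\theta$, only $\theta$ modulo $\pi$ affects the reduced state of the coin. Put $K=N$ for odd $N$ and $K=N/2$ for even $N$. This is the number of sites accessible at one time, once the walk has gone around the cycle. With $\theta_k=\pi k/K$, $U_k=U_{\theta_k}$ and $\Av_k=K^{-1}\sum_{k=0}^{K-1}$, the coin state is
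\begin{equation}
\rho(t)=\Av_k\,U_k^t\psi\psi^\dagger U_k^{-t}.
\label{rho}
\end{equation}
Its eigenvalues $\lambda_1(t)\ge\lambda_2(t)\ge\cdots$ form the entanglement spectrum, and $S(t)=-\sum_i\lambda_i\ln\lambda_i$.

For any integer $s$, positive or not, expand
\begin{equation}
U_\theta^s\psi=\sum_n e^{in\theta}\chi_{s,n},\qquad n=-|s|,-|s|+2,\dots,|s| .
\label{chi}
\end{equation}
Thus $\chi_{s,n}$ is the coin amplitude at site $n$ and time $s$ for the walk on the infinite line, and $\chi_{0,0}=\psi$. Its classical counterpart is the probability $p_{s,n}$ defined by
\begin{equation}
\sum_n p_{s,n}e^{in\theta}=f_s(\theta)=
\begin{cases}
\cos^s\theta,& s\ge0,\\
\left[ae^{-i\theta}+(1-a)e^{i\theta}\right]\cos^{|s|-1}\theta,& s<0 .
\end{cases}
\label{fs}
\end{equation}
For $s\ge0$ these are the normalized rows of Pascal's triangle. For $s<0$ the first backward step is biased by the initial state. As $p_{s,n}=O(|s|^{-1/2})$, the whole collection can be sorted, with repetitions, into a sequence $1=w_1\ge w_2\ge\cdots$ tending to zero. For $a=1/2$ it begins with $1$, followed by six copies each of $1/2$, $3/8$ and $5/16$. For $a=0$ or $1$ the leading $1$ occurs twice.

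\subsection{The late-time spectrum}

A finite quantum system has recurrences, so saturation can hold only at most times. We say that $F(t)\to f$ \emph{at late times} if, for every $\epsilon>0$,
\begin{equation}
\limsup_{\tau\to\infty}\frac1\tau\#\{1\le t\le\tau:|F(t)-f|>\epsilon\}
\end{equation}
tends to zero in probability over the coin as $M\to\infty$. This is a statement about individual coins and individual times.

Write $S_{\rm Page}=\ln N_1-N_1/(2N_2)$, with $N_1=\min(M,K)$ and $N_2=\max(M,K)$. Let $\mu_\gamma$ be the MP law of mean one and variance $\gamma$. It has an atom at zero if $\gamma>1$, and $\mu_0=\delta_1$. Its upper edge is $\lambda_+=(1+\sqrt\gamma)^2$. Finally set
\begin{equation}
\Lambda(p)=\begin{cases}(1+p)(1+\gamma/p),&p>\sqrt\gamma,\\ \lambda_+,&p\le\sqrt\gamma .\end{cases}
\end{equation}

\begin{theorem}
Let $M\to\infty$ with any choice of $N=N(M)$. At late times,

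(i) $S(t)-S_{\rm Page}\to0$.

\noindent If moreover $M/K\to\gamma\in[0,\infty)$, then at late times:

(ii) $M^{-1}\sum_{i=1}^M\varphi(M\lambda_i(t))\to\int\varphi\,d\mu_\gamma$ for every continuous $\varphi$.

(iii) $M\lambda_i(t)\to\Lambda(w_i)$ for every fixed $i$.

(iv) Fix $(s,n)$ with $p=p_{s,n}>\sqrt\gamma$, and fix $z$ with $\lambda_+<z<\Lambda(p)$. The squared norm of the projection of $\chi_{s,n}/\|\chi_{s,n}\|$ on the eigenvectors of $M\rho(t)$ with eigenvalue above $z$ tends to
\begin{equation}
\frac{1-\gamma/p^2}{1+\gamma/p}.
\label{overlap}
\end{equation}
\end{theorem}

Since $w_1=1$, outliers exist if and only if $\gamma<1$. The transition is therefore at $N=M$ on odd cycles and at $N=2M$ on even ones. Beyond it $M\lambda_1\to2(1+\gamma)$, which exceeds the Haar value $\lambda_+$ by $(1-\sqrt\gamma)^2$. If also $0<a<1$, this eigenvalue is separated from the next. Its eigenvector $v_1(t)$ then satisfies
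\begin{equation}
|\langle v_1(t),\psi\rangle|^2\to\frac{1-\gamma}{1+\gamma}.
\end{equation}
Further outliers appear as the walker grows. For $a=1/2$ their number jumps to $1$, $7$, $13$ and $19$ as $1/\gamma$ passes $1$, $4$, $64/9$ and $256/25$.

Sections III and IV contain the proof. Throughout, $\tr=M^{-1}\Tr$, matrix norms are operator norms unless marked, and $C$ is a numerical constant. Early times are separated from the rest by the cutoff
\begin{equation}
T=\lceil(\ln M)^9\rceil .
\end{equation}
The symbol $\tO$ denotes a quantity bounded by $M^{-1/2}$ times a fixed power of $\ln M$, uniformly in $K$ and in all angles and indices.

\section{Random coin and the time-averaged state}

\subsection{Late times as random phases}

Let $U_k\phi_{kj}=\eta_{kj}\phi_{kj}$ with $0\le j<M$ and orthonormal $\phi_{kj}$. It is customary to replace late-time dynamical phases by independent random ones \cite{Nakata,Mark}. Here this needs an argument, because all $KM$ eigenvalues are functions of a single matrix.

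\begin{lemma}\label{res}
For almost every $U$, each $U_k$ has simple spectrum and the following holds. If integers $\nu_{kj}$ satisfy $\sum_j\nu_{kj}=0$ for every $k$, and $\prod_{k,j}\eta_{kj}^{\nu_{kj}}=1$, then all $\nu_{kj}$ vanish.
\end{lemma}

\begin{proof}
Allow $U$ to range over $\mathrm{GL}(M,\mathbb C)$, and let $\mathcal O$ be the set on which every $U_k$ has simple spectrum. It is the complement of an algebraic hypersurface, hence connected. Loops in $\mathcal O$ permute the eigenvalues by a subgroup $\mathcal G$ of the product of $K$ symmetric groups $S_M$. We show that $\mathcal G$ is the whole product.

Any permutation of the eigenvalues of one $U_k$ is realized by a loop in which $U_k$ is diagonal. A small deformation puts this loop in $\mathcal O$. So $\mathcal G$ projects onto each factor. Next take $U$ block diagonal, each block pairing an $R$ basis vector with an $L$ basis vector:
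\[
U=\begin{pmatrix}c&1\\-1&0\end{pmatrix}\oplus\bigoplus_{r=2}^{M/2}10^r\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The first block of $U_l$ has discriminant $c^2e^{2i\theta_l}-4$, and the other eigenvalues are $\pm10^ri$. As the $\theta_l$ are distinct modulo $\pi$, a small circle around $c=2e^{-i\theta_k}$ exchanges two eigenvalues of $U_k$ and nothing else. The conjugates of these transpositions in $\mathcal G$ generate the whole product.

The covering of $\mathcal O$ by labelled eigenvalues is therefore connected. Suppose $\nu\ne0$ has zero sums, so that $\nu_{ki}\ne\nu_{kj}$ for some $k,i,j$. If $\prod\eta^\nu$ were identically one on the covering, exchanging two labels would give $(\eta_{ki}/\eta_{kj})^{\nu_{ki}-\nu_{kj}}\equiv1$. This fails when the eigenvalues have distinct moduli. Hence the product of $\prod\eta^\nu-1$ over all labellings is a nonzero holomorphic function of $U\in\mathrm{GL}(M,\mathbb C)$. Such a function vanishes only on a Haar null subset of $\mathrm U(M)$. The same applies to the discriminants, and there are countably many $\nu$.
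\end{proof}

By Weyl's criterion \cite{KN}, the ratios $(\eta_{kj}/\eta_{k0})^t$, $j\ge1$, are jointly equidistributed on a torus. Equation~\eqref{rho} depends only on these ratios. So, for almost every coin, the long-time distribution of $M\rho(t)$ is that of
\begin{equation}
X=\Av_k\,y_ky_k^\dagger,\qquad y_k=\sum_j\sqrt{\sigma_{kj}}\,\xi_{kj}\phi_{kj},\qquad \sigma_{kj}=M|\langle\phi_{kj},\psi\rangle|^2,
\label{X}
\end{equation}
where the $\xi_{kj}$ are independent uniform phases. It suffices to prove the Theorem for $X$, with convergence in probability over $U$ and $\xi$. In part (iv) the spectral projector is first bounded above and below by continuous functions of $X$.

Given $U$, the $y_k$ are independent, with covariances
\begin{equation}
\Sigma_k=\sum_j\sigma_{kj}\phi_{kj}\phi_{kj}^\dagger,\qquad\Tr\Sigma_k=M .
\end{equation}
Their mean $\Sigma=\Av_k\Sigma_k$ is $M$ times the time-averaged coin state. A single $\Sigma_k$ has broadly fluctuating eigenvalues, but the mean is simple.

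\begin{proposition}
Suppose $K>T$. Let $\mathsf X$ be the matrix with columns $\chi_{s,n}$, $|s|\le T$. Then, in probability,
\begin{equation}
\big\|\Sigma-1-\mathsf X\mathsf X^\dagger\big\|\to0,\qquad
\big\|\mathsf X^\dagger\mathsf X-\operatorname{diag}(p_{s,n})\big\|\to0 .
\label{prop}
\end{equation}
\end{proposition}

Thus the time-averaged state is a uniform background plus one copy of each early amplitude. The rest of this section proves Eq.~\eqref{prop}.

\subsection{Fidelity and the early amplitudes}

We use the Poincar\'e inequality on $\mathrm U(M)$: a function that is $L$-Lipschitz in the Hilbert-Schmidt norm has variance at most $CL^2/M$ \cite{Meckes}. Consider a product of fixed unitaries and $r$ factors $U^{\pm1}$. Its matrix element between unit vectors has variance at most $Cr^2/M$, and its trace has variance at most $Cr^2$.

For a fixed unitary $V$ let $\Phi_s=U^{-s}(VU)^s$ be the echo operator. We need a version with error bounds of the echo approximation of Ref.~\cite{OL}, which for fixed $s$ is an instance of asymptotic freeness \cite{Voi}. In the matrix $U^{-s}Ve_\beta e_\alpha^\dagger U(VU)^{s-1}$, replace $U$ by $\exp(\epsilon e_\alpha e_\beta^\dagger)U$. The derivative at $\epsilon=0$ has mean zero, by Haar invariance and complex linearity. Summing over the basis indices $\alpha,\beta$ gives
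\begin{equation}
\E\sum_{i=0}^{s-1}\Big[\Tr\big((UV)^i\big)\,U^{-s}(VU)^{s-i}-\Tr\big(U^{-i}V\big)\,U^{-(s-1-i)}(VU)^{s-1}\Big]=0 .
\end{equation}
The term $i=0$ is $M\Phi_s-(\Tr V)\Phi_{s-1}$. For $i\ge1$ the traces have mean zero, by invariance under $U\to e^{i\vartheta}U$, so their mean modulus is at most $Ci$. They multiply unitary matrices. Therefore $\|\E\Phi_s-(\tr V)\E\Phi_{s-1}\|\le Cs^2/M$, and
\begin{equation}
\|\E\Phi_s-(\tr V)^s\|\le Cs^3/M .
\label{echo}
\end{equation}

Apply this to the Haar matrix $U_\theta$ and $V=e^{i(\theta'-\theta)Z}$, for which $\tr V=\cos(\theta'-\theta)$. Negative times are covered by the identity $U^r(VU)^{-r}=U^{r-1}(V^\dagger U^\dagger)^{r-1}V^\dagger$ and Eq.~\eqref{echo} for $U^\dagger$. Overlaps at unequal times have mean zero by phase invariance. With the variance bound, we get for $|s|,|s'|\le T$
\begin{equation}
\E\big|\langle U_\theta^s\psi,U_{\theta'}^{s'}\psi\rangle-\delta_{ss'}f_s(\theta'-\theta)\big|=\tO .
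\end{equation}
Taking Fourier coefficients in $\theta$ and $\theta'$ shows that each entry of $\mathsf X^\dagger\mathsf X-\operatorname{diag}(p_{s,n})$ has mean modulus $\tO$. There are at most $(2T+1)^2$ columns, so the second limit in Eq.~\eqref{prop} follows.

\subsection{A periodic substitute for the coin}

The matrix $\Sigma_k$ depends on the eigenvectors of $U_k$ only, so the eigenvalues may be replaced by convenient ones. Order the eigenphases increasingly in $[0,2\pi)$ and define
\begin{equation}
\hat U_k=\sum_j\omega^j\phi_{kj}\phi_{kj}^\dagger,\qquad\omega=e^{2\pi i/M}.
\end{equation}
The Erd\H os-Tur\'an inequality \cite{KN} bounds the discrepancy of the eigenphases by $C(M^{-1}+\sum_{m=1}^M|\tr U_k^m|/m)$. Since $\E|\Tr U_k^m|^2=m$ for $m\le M$ \cite{Meckes},
\begin{equation}
\E\|U_k-\hat U_k\|\le CM^{-1/2}.
\label{rigid}
\end{equation}

Let $m$ run over $-M/2<m\le M/2$. Averaging over one period of $\hat U_k$ removes all off-diagonal elements in its eigenbasis:
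\begin{equation}
\frac1M\sum_m\hat U_k^mB\hat U_k^{-m}=\sum_j\langle\phi_{kj},B\phi_{kj}\rangle\,\phi_{kj}\phi_{kj}^\dagger .
\label{deph}
\end{equation}
Taking $B=M\psi\psi^\dagger$ gives the exact decomposition
\begin{equation}
\Sigma=\Av_k\sum_{|m|\le T}\hat U_k^m\psi\psi^\dagger\hat U_k^{-m}+\mathcal R(M\psi\psi^\dagger),\qquad
\mathcal R(B)=\Av_k\frac1M\sum_{|m|>T}\hat U_k^mB\hat U_k^{-m}.
\end{equation}
By Eq.~\eqref{rigid}, removing the hats in the first sum changes it by $\tO$ in mean norm. The result equals $\mathsf X\mathsf X^\dagger$, by Eq.~\eqref{chi} and $K>T$. It remains to show that
\begin{equation}
\|\mathcal R(M\psi\psi^\dagger)-1\|\to0 .
\label{goal}
\end{equation}
The map $\mathcal R$ involves times up to the Heisenberg time of the coin. It will be controlled by operator inequalities that involve only $T$ steps.

\subsection{Overlaps between momentum sectors}

Regard the $M\times M$ matrices as a Hilbert space with the Hilbert-Schmidt product. Let $\Pi_k$ project on the span of the orthonormal vectors $\hat U_k^m/\sqrt M$ with $|m|>T$. Let $Q_k$ project on the span of the vectors $\phi_{kj}\otimes\phi_{kj}$ in $\mathbb C^M\otimes\mathbb C^M$.

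\begin{lemma}\label{ov}
For $K>T$, both $\E\|\Av_k\Pi_k\|^2$ and $\E\|\Av_kQ_k\|^2$ are at most $4T^{-1/2}+\tO$.
\end{lemma}

\begin{proof}
\emph{Reduction to short times.} The operator $\Av_k\Pi_k$ has the same norm as the block matrix $[\Pi_k\Pi_l/K]_{kl}$. Hence
\[
\|\Av_k\Pi_k\|^2\le\Av_k\Av_l\|\Pi_k\Pi_l\|^2=\Av_k\Av_l\|\Pi_k\Pi_l\Pi_k\|,
\]
and likewise for $Q_k$. If a unitary $\mathcal V$ fixes every vector in the range of a projector $P$, then
\[
P\le\Big|\frac1T\sum_{s=0}^{T-1}\mathcal V^s\Big|^2=\sum_{|s|<T}\frac{T-|s|}{T^2}\,\mathcal V^s .
\]
Use this with $\mathcal V_l:B\mapsto U_lBU_l^{-1}$ for $\Pi_l$, and with $\tilde{\mathcal V}_l=U_l\otimes U_l^{-1}$ for $Q_l$. We shall prove, for $1\le s<T$, that
\begin{equation}
\E\|\Pi_k\mathcal V_l^s\Pi_k\|,\quad\E\|Q_k\tilde{\mathcal V}_l^sQ_k\|\ \le\ \cos^{2s}(\theta_l-\theta_k)+\tO .
\label{pair}
\end{equation}
Negative $s$ give the adjoint operators. For $s<K$ one has $\Av_l\cos^{2s}(\theta_l-\theta_k)=4^{-s}\binom{2s}{s}\le(s+1)^{-1/2}$. Summing over $s$ then proves the Lemma.

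Put $V=e^{i(\theta_l-\theta_k)Z}$, so that $U_l=VU_k$. By Eq.~\eqref{rigid} we may replace $U_l^s$ by $(V\hat U_k)^s$ in Eq.~\eqref{pair}. In the eigenbasis of $U_k$ the latter matrix is
\[
A=(W^\dagger VW\,\Omega)^s,\qquad\Omega=\operatorname{diag}(\omega^j),
\]
with $W$ Haar distributed. Let $\circ$ denote the entrywise product. In the basis $\phi_{kj}\otimes\phi_{kj}$, the second operator in Eq.~\eqref{pair} becomes $A\circ A^\dagger$. In the basis $\phi_{kj}\phi_{kj}^\dagger$, the first becomes $A\circ\bar A$, compressed to the Fourier vectors $(\omega^{jm})_j$ with $|m|>T$.

\emph{The means.} Multiplying $W$ on the right by the cyclic shift shows that $A_{j+1,j'+1}$ has the law of $\omega^sA_{jj'}$. Hence $\E A_{00}=\E\tr(\Omega^{-s}A)$, which is $\cos^s(\theta_l-\theta_k)+\tO$ by Eqs.~\eqref{echo} and \eqref{rigid}. By the Poincar\'e inequality,
\[
\beta:=\E|A_{jj}|^2=\cos^{2s}(\theta_l-\theta_k)+\tO .
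\]
Multiplying $W$ by a diagonal unitary shows that $A_{jj'}\overline{A_{j'j}}$ has mean zero for $j\ne j'$. Thus $\E(A\circ A^\dagger)=\beta\,1$.

By the shift symmetry $\E(A\circ\bar A)$ is a circulant. Its eigenvalue on the $m$-th Fourier vector is $\beta_m=\E\tr(\Omega^{-m}A\Omega^mA^\dagger)$. We claim that $\beta_m$ takes a single value $\beta_*$ for all $|m|>T$. By Schur-Weyl duality, the mean of $(W^\dagger VW)^{\otimes s}\otimes(W^\dagger V^\dagger W)^{\otimes s}$ is a linear combination of permutation operators. So $\beta_m$ is a combination, with coefficients independent of $m$, of products of traces. In each product the traces share out $\Omega^m$, $\Omega^{-m}$, and $s-1$ copies each of $\Omega$ and $\Omega^{-1}$. If $\Omega^m$ and $\Omega^{-m}$ lie in the same trace, they cancel. Otherwise the product contains a factor $\Tr\Omega^{m+r}$ with $|r|<T$, which vanishes. This proves the claim. All $|\beta_m|\le1$, and their average over $m$ is $\beta$. Hence $|\beta_*-\beta|\le2(2T+1)/M$.

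\emph{The fluctuations.} The function $A$ is unchanged by a phase of $W$, so take $W\in\mathrm{SU}(M)$. This group has Ricci curvature $M/2$ in the Hilbert-Schmidt metric \cite{Meckes}. Theorem 1.1 of Huang and Tropp \cite{HT}, applied to a Hermitian dilation, gives the following. Let $F(W)$ be a smooth $M\times M$ matrix function and let $\partial_\alpha$ be derivatives along an orthonormal frame. If $\sum_\alpha\partial_\alpha F\,\partial_\alpha F^\dagger$ and $\sum_\alpha\partial_\alpha F^\dagger\partial_\alpha F$ have norm at most $L^2$ everywhere, then
\[
\Pr(\|F-\E F\|\ge u)\le4M\exp(-Mu^2/4L^2).
\]

Take $F=A\circ\bar A$ or $A\circ A^\dagger$, and differentiate along $We^{\epsilon\tau_\alpha}$. Here $\tau_\alpha$ runs over an orthonormal basis of the anti-Hermitian matrices; the scalar direction contributes zero. The derivative $\partial_\alpha A$ is a sum of $2s$ terms $\pm B\tau_\alpha B'$, with unitaries $B,B'$ independent of $\alpha$. So $\partial_\alpha F$ is a sum of $4s$ terms $N_\alpha\circ A'$, where $A'$ is unitary and $\{N_\alpha\}$ is an orthonormal basis of all complex matrices. By completeness of this basis,
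\[
\sum_\alpha(N_\alpha\circ A')(N_\alpha\circ A')^\dagger=\operatorname{diag}\Big(\sum_{j'}|A'_{jj'}|^2\Big)=1,
\]
and the same holds in the opposite order. The triangle inequality gives $L\le4s$. Therefore $\E\|F-\E F\|=\tO$, which proves Eq.~\eqref{pair}.
\end{proof}

\subsection{The uniform background}

The law of $U$ is invariant under conjugation by unitaries that commute with $Z$. The law of the norm in Eq.~\eqref{goal} is therefore unchanged if the directions of $P_R\psi$ and $P_L\psi$ are made uniformly random. We may thus put
\[
\sqrt M\,\psi=c_RP_R\zeta+c_LP_L\zeta,
\]
where $\zeta$ is a standard complex Gaussian vector independent of $U$. The normalizing factors obey $c_R^2\to2a$ and $c_L^2\to2(1-a)$ in probability.

We use the iterated noncommutative Khintchine inequality \cite{HP,BLNH}. For $M\times M$ matrices $B_{ij}$, $1\le i,j\le M$, it gives
\begin{equation}
\begin{split}
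\E\Big\|\sum_{ij}B_{ij}(\zeta_i\bar\zeta_j-\delta_{ij})\Big\|\le C\ln M\,\max\Big\{&\Big\|\sum B_{ij}\otimes e_ie_j^\dagger\Big\|,\ \Big\|\sum B_{ij}\otimes e_je_i^\dagger\Big\|,\\
&\Big\|\sum B_{ij}B_{ij}^\dagger\Big\|^{1/2},\ \Big\|\sum B_{ij}^\dagger B_{ij}\Big\|^{1/2}\Big\}.
\end{split}
\label{nck}
\end{equation}
The inequality is usually stated with two independent Gaussian vectors. To pass to Eq.~\eqref{nck}, use Jensen's inequality with an independent copy $\zeta'$, and write $\zeta\zeta^\dagger-\zeta'\zeta'^\dagger=uv^\dagger+vu^\dagger$ with $u,v=(\zeta\pm\zeta')/\sqrt2$.

Work in a basis that diagonalizes $Z$, and take $B_{ij}=\mathcal R(e_ie_j^\dagger)$. The first matrix on the right of Eq.~\eqref{nck} is the Choi matrix of $\mathcal R$, namely $J=\Av_k\Pi_k$. For the full map in Eq.~\eqref{deph}, the second matrix is $Q_k$. Each omitted term with $|m|\le T$ contributes $1/M$ times a unitary. So the second norm is at most $\|\Av_kQ_k\|+(2T+1)/M$. The last two sums both equal the partial trace of $J^2$ over the second factor. They are at most $\|J\|\mathcal R(1)\le\|J\|$.

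Restricting $i$ to the range of $P_\alpha$ and $j$ to the range of $P_\beta$, with $\alpha,\beta\in\{R,L\}$, cannot increase these four norms. Lemma~\ref{ov} now gives
\[
\E\big\|\mathcal R(P_\alpha\zeta\zeta^\dagger P_\beta)-\delta_{\alpha\beta}\mathcal R(P_\alpha)\big\|\le CT^{-1/8}\ln M\to0 .
\]
Each $\phi_{kj}$ is a uniformly random unit vector. Concentration on the sphere and a union bound over $j$ give $\E\max_j|\langle\phi_{kj},P_\alpha\phi_{kj}\rangle-\frac12|=\tO$. By Eq.~\eqref{deph}, $\E\|\mathcal R(P_\alpha)-\frac12\|=\tO$. Hence $\mathcal R(M\psi\psi^\dagger)$ approaches $(c_R^2+c_L^2)/2\to1$ in norm. This proves Eq.~\eqref{goal} and the Proposition.

\section{Coin-walker entanglement}

Assume first that $M/K\to\gamma<\infty$. The Proposition has three consequences, all in probability:

(a) for fixed $i$, the $i$-th largest eigenvalue of $\Sigma$ tends to $1+w_i$;

(b) all but at most $(2T+1)^2$ eigenvalues of $\Sigma$ are uniformly $1+o(1)$;

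(c) for fixed $(s,n)$, $\|\chi_{s,n}\|^2\to p_{s,n}$ and $\|(\Sigma-1-p_{s,n})\chi_{s,n}\|\to0$.

If $K>M^3$, independence gives $\E\|X-\Sigma\|_{\rm HS}^2\le M^2/K\to0$. Parts (ii)--(iv), with $\gamma=0$, then follow directly from (a)--(c). So let $K\le M^3$. Since $\Pr(\sigma_{kj}>u)=(1-u/M)^{M-1}\le e^{-u/2}$ for $0\le u\le M$, with probability at least $1-1/M$ we have
\begin{equation}
b:=\max_k\|\Sigma_k\|\le10\ln M .
\label{b}
\end{equation}
We may therefore fix a sequence of coins that obeys Eqs.~\eqref{prop} and \eqref{b}. From now on expectations refer to the phases $\xi$ only.

The $y_k$ have different covariances, so the usual spiked model \cite{BBP,BaikSilv,Paul} does not apply directly. We adapt the standard resolvent and finite-rank methods \cite{BaiSilv,BGN}.

\subsection{The Marchenko-Pastur bulk}

Fix $x\ge1+2\gamma$ and put $G=(X+x)^{-1}$. The function $g=\int(\lambda+x)^{-1}d\mu_\gamma(\lambda)$ satisfies the MP equation $g^{-1}=x+(1+\gamma g)^{-1}$. We show that, in probability,
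\begin{equation}
u^\dagger(G-\Gamma)v\to0,\qquad\tr G\to g,\qquad\text{where }\ \Gamma=\Big(x+\frac{\Sigma}{1+\gamma g}\Big)^{-1},
\label{iso}
\end{equation}
for any unit vectors $u,v$ that do not depend on $\xi$.

Let $G_k$ be the resolvent with $y_k$ left out. Put $q_k=y_k^\dagger G_ky_k/K\ge0$ and $\delta_k=\E q_k$. Then
\begin{equation}
G_k-G=\frac{G_ky_ky_k^\dagger G_k}{K(1+q_k)},\qquad
1=xG+\Av_k\frac{G_ky_ky_k^\dagger}{1+q_k}.
\label{loo}
\end{equation}
Independence of the phases gives, for a fixed vector $u$ and a fixed matrix $B$,
\[
\E|u^\dagger y_k|^4\le2b^2\|u\|^4,\qquad\operatorname{Var}(y_k^\dagger By_k)\le b^2M\|B\|^2 .
\]
The first identity in Eq.~\eqref{loo} then yields $\|\E G_k-\E G\|\le b/K$. With the Efron-Stein inequality it also yields $\operatorname{Var}(u^\dagger Gv)\le Cb^2/K$.

The variance of $q_k$ given $G_k$ is at most $b^2M/K^2$. Its conditional mean is $\Tr(\Sigma_kG_k)/K$. Replacing one other vector changes this by at most $2b/K$, because $G_k$ changes by two rank-one matrices of norm at most one. By Efron-Stein again, $\operatorname{Var}q_k=O(b^2/K)$.

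By H\"older's inequality, replacing $q_k$ by $\delta_k$ in the second identity of Eq.~\eqref{loo} changes the mean of any matrix element by $O(b^2/\sqrt K)$. Since $\E\,G_ky_ky_k^\dagger=(\E G_k)\Sigma_k$, we obtain
\[
\|\E G-(x+\tilde\Sigma)^{-1}\|\to0,\qquad\tilde\Sigma=\Av_k\frac{\Sigma_k}{1+\delta_k}.
\]

By (a), (b) and the MP equation, $\Gamma-g$ is the sum of a matrix of norm $o(1)$ and a bounded matrix of rank at most $(2T+1)^2$. As $\Tr\Sigma_k=M$ and $\|\Sigma_k\|\le b$, it follows that $\Tr(\Sigma_k\Gamma)/K\to\gamma g$ uniformly in $k$. Writing $\Delta=\|\E G-\Gamma\|$, we therefore have $\max_k|\delta_k-\gamma g|\le\gamma\Delta+o(1)$. Positivity of the $\Sigma_k$ and the resolvent identity give
\[
\Delta\le x^{-2}\|\Sigma\|\max_k|\delta_k-\gamma g|+o(1)\le2\gamma x^{-2}\Delta+o(1).
\]
Since $x^2>2\gamma$, we get $\Delta\to0$. With the variance bound this proves Eq.~\eqref{iso}. Convergence of $\tr G$ on a half-line implies that the spectral distribution of $X$ converges weakly to $\mu_\gamma$. The bound on $\|X\|$ obtained next extends this to all continuous test functions, which is part (ii).

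\subsection{Outliers and Pascal's triangle}

To exclude unaccounted eigenvalues we use the sharp matrix concentration inequality of Refs.~\cite{BBH,BH}, in the following form. Let $Y$ be a sum of independent centred $d_1\times d_2$ random matrices, each of norm at most $R$, and let $d=d_1+d_2$. Let $\varsigma^2$ be the larger of $\|\E YY^\dagger\|$ and $\|\E Y^\dagger Y\|$. Let $\upsilon^2$ be the norm of the covariance matrix of the entries of $Y$. Then, with probability at least $1-C/d$,
\begin{equation}
\|Y\|\le\|\E YY^\dagger\|^{1/2}+\|\E Y^\dagger Y\|^{1/2}+C\big(\sqrt{\upsilon\varsigma}+R^{1/3}\varsigma^{2/3}+\upsilon+R\big)\ln d .
\label{sharp}
\end{equation}

Write $X=YY^\dagger$ with $Y=\sum_{kj}\xi_{kj}\sqrt{\sigma_{kj}/K}\,\phi_{kj}e_k^\dagger$. Fix $r\ge0$. In the eigenbasis of $\Sigma$, split $Y$ into the rows $Y_1$ of the $r$ largest eigenvalues and the remaining rows $Y_2$. For $Y_2$ both $R$ and $\upsilon$ are at most $\sqrt{b/K}$, because the matrices $\phi_{kj}e_k^\dagger$ are orthonormal. Also $\|\E Y_2Y_2^\dagger\|\to1+w_{r+1}$, and $\E Y_2^\dagger Y_2$ is diagonal with entries at most $M/K$. Hence, with probability tending to one,
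\begin{equation}
\|Y_2\|^2\le z_r+o(1),\qquad z_r=\big(\sqrt{1+w_{r+1}}+\sqrt\gamma\big)^2 .
\label{edge}
\end{equation}
The case $r=0$ shows that $\|X\|$ is bounded. As $r\to\infty$, $z_r$ decreases to $\lambda_+$.

Consider the $r\times r$ matrix $H(z)=Y_1(z-Y_2^\dagger Y_2)^{-1}Y_1^\dagger$. The upper left block of $G$ is $x^{-1}[1-H(-x)]^{-1}$. So Eq.~\eqref{iso} and (a) give
\begin{equation}
H(z)\to h(z)\operatorname{diag}(1+w_1,\dots,1+w_r)
\label{H}
\end{equation}
at $z=-x$, with $h(-x)=-1/[x(1+\gamma g)]$. By the MP equation, $h$ is the Cauchy transform $\int(z-\lambda)^{-1}$ of the probability measure $\gamma\mu_\gamma+(1-\gamma)\delta_0$, and
\begin{equation}
z=\frac1h+\frac{\gamma}{1-h}.
\label{h}
\end{equation}
By Eq.~\eqref{edge}, $H$ is analytic and bounded on each compact set disjoint from $[0,z_r]$, with probability tending to one. Pass to subsequences on which the convergence at rational $x$ and these bounds hold almost surely. Vitali's theorem then extends Eq.~\eqref{H}, in probability, to every real $z>z_r$.

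On $(\lambda_+,\infty)$ the function $h$ decreases from $1/(1+\sqrt\gamma)$ to zero. By Eq.~\eqref{h}, for $z>\lambda_+$ one has $(1+p)h(z)>1$ exactly when $z<\Lambda(p)$.

Now fix $z>\lambda_+$ different from all the $\Lambda(w_i)$. Choose $r$ so large that $z_r<z$ and $\Lambda(w_{r+1})<z$. The matrix $z-Y_2^\dagger Y_2$ is then positive, and $Y^\dagger Y=Y_2^\dagger Y_2+Y_1^\dagger Y_1$. By Sylvester's law of inertia, the number of eigenvalues of $X$ above $z$ equals the number of eigenvalues of $H(z)$ above one. By Eq.~\eqref{H}, with probability tending to one this number is
\[
\#\{i:\Lambda(w_i)>z\}.
\]
Convergence of the bulk shows that, for fixed $i$, the $i$-th eigenvalue is at least $\lambda_+-o(1)$. These two facts prove part (iii).

For part (iv), take $u=v=\chi_{s,n}/\|\chi_{s,n}\|$ in Eq.~\eqref{iso} and use (c). The spectral measure of $X$ in this vector converges to the measure with Cauchy transform
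\[
\frac{1}{z\,[1-(1+p)h(z)]}.
\]
For $z>\lambda_+$ its only singularity is a pole at $\Lambda(p)$. There Eq.~\eqref{h} gives $1/h'=-(1+p)^2(1-\gamma/p^2)$. The residue $-1/[z(1+p)h']$ is therefore the expression in Eq.~\eqref{overlap}, which proves part (iv).

\subsection{The Page value}

By passing to subsequences, assume $M/K\to\gamma\in[0,\infty]$. For finite $\gamma$, apply part (ii) to $S=\ln M-\tr(X\ln X)$. The integral $\int\lambda\ln\lambda\,d\mu_\gamma$ equals $\gamma/2$ for $\gamma\le1$ and $\ln\gamma+1/(2\gamma)$ for $\gamma\ge1$ \cite{Page}. This gives $S-S_{\rm Page}\to0$.

For $\gamma=\infty$, independence of the $y_k$ gives $\E\Tr X^2\le M^2/K+\Tr\Sigma^2$. With $\rho=X/M$, this implies
\[
\E\,(K\Tr\rho^2)\le1+K\|\Sigma\|/M .
\]
The last term vanishes in the limit. Indeed $\|\Sigma\|\to2$ if $K>T$, by the Proposition, and $\|\Sigma\|\le10\ln M$ if $K\le T$, by Eq.~\eqref{b}. The rank of $\rho$ is at most $K$, so $K\Tr\rho^2\ge1$, and hence $K\Tr\rho^2\to1$ in probability. Part (i) follows from $-\ln\Tr\rho^2\le S\le\ln K$. This completes the proof of the Theorem.

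\section{Summary and discussion}

For a large CUE coin, the saturated entanglement of the walk has a simple structure. The time-averaged coin state is uniform apart from the early amplitudes $\chi_{s,n}$, each enhanced by the factor $1+p_{s,n}$. The state at one late time is an average over $K$ momentum sectors, and this finite sampling broadens the uniform part into the MP law. An early amplitude stands out from the broadened spectrum exactly when $p_{s,n}>\sqrt\gamma$. The largest enhancement is the birthmark factor two, which places the transition at equal coin and walker dimensions. The binomial law that governs the first steps thus reappears in the spectrum at arbitrarily late times.

The von Neumann entropy does not detect the transition, because the outliers carry a vanishing fraction of the weight. The min-entropy $-\ln\lambda_1$ does. For $\gamma<1$ it lies below the Haar value by $\ln[2(1+\gamma)/(1+\sqrt\gamma)^2]$, which approaches $\ln2$ for a very long cycle.

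This also suggests a reading of the numerical results of Ref.~\cite{OL}. Their case $(M,N)=(100,21)$ is below the transition, and $(70,71)$ is essentially at it. Their walker dominated case $(20,101)$ has $\sqrt\gamma\approx0.445$. Depending on whether $a$ is $1/2$ or extremal, seven or eight of the $w_i$ exceed this value, out of only twenty eigenvalues. A visible distortion of the whole histogram and of the entropy is then to be expected. The Theorem is asymptotic and does not quantify this finite-size effect. It does show that the entropy deficit disappears as $M$ grows, while the outliers remain.

Several questions are left open. The long-time limit is taken first, and Lemma~\ref{res} gives no estimate of the relaxation time. The error in part (i) is only $o(1)$, so the Page correction $M/2K$ is not resolved when it is itself small. Finally, the proofs rely on Haar invariance. They do not cover deterministic coins such as the Harper map, or coins with time-reversal symmetry. It would be interesting to know whether the outliers of such coins record the transition probabilities of their own classical walks.

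\end{document}
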